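\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,240mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
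\DeclareMathOperator{\gr}{gr}

\title[An Exact Criterion for Bernstein-Sato Roots]{An Exact Analytic Criterion for Bernstein-Sato Roots and Their Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Zuo showed that a polynomial solution of a certain system of partial differential equations forces a root of the Bernstein-Sato polynomial of an ideal. We deform the system by a general symmetric matrix and admit Jordan chains of entire solutions. The criterion then becomes necessary and sufficient, and it determines all roots and multiplicities for every ideal. Polynomial solutions are not enough. We also obtain roots, with multiplicities, from a positivity condition on a log resolution. This extends the rank criterion of Chen and Zuo to homogeneous ideals of arbitrary Jacobian rank.
\end{abstract}

\maketitle
\tableofcontents

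\section{Introduction}

Let $R=\CC[x_1,\dots,x_n]$ and let $\cD$ be its Weyl algebra. For a nonconstant $f\in R$, the Bernstein-Sato polynomial $b_f(s)$ is the monic generator of the ideal of all $b(s)$ with
\[
b(s)f^s\in\cD[s]f^{s+1}.
\]
By work of Kashiwara and Malgrange \cite{Kas,Mal}, its roots lie in $\QQ_{<0}$ and lift the monodromy eigenvalues of $f$. Budur, Musta\c t\u a and Saito \cite{BMS} defined $b_I(s)$ for an arbitrary ideal. It is usually hard to decide whether a given number is a root.

Chen and Zuo \cite{CZ} recently gave a sufficient condition in terms of partial differential equations. Our main result turns it into an exact one. Throughout, $I=(f_1,\dots,f_r)\subset R$ is a nonzero proper ideal. For a complex symmetric $n\times n$ matrix $A=(a_{il})$, let $\cE_A$ be the space of families $P=(P_\alpha)_{\alpha\in\NN^r}$ of entire functions on $\CC^n$ such that, for all $\alpha$,
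\begin{align}
\Big(x_i+\sum_{l=1}^n a_{il}\partial_l\Big)P_\alpha&=\sum_{j=1}^r\frac{\partial f_j}{\partial x_i}(\partial)\,P_{\alpha+e_j}&&(1\le i\le n),\label{E1}\\
f^\beta(\partial)P_\alpha&=0&&(|\beta|=|\alpha|+1).\label{E2}
\end{align}
Here $f^\beta=\prod_j f_j^{\beta_j}$, and $h(\partial)$ means $h(\partial_1,\dots,\partial_n)$. The space $\cE_A$ carries the operator
\[
(\Theta P)_\alpha=\sum_{j=1}^r f_j(\partial)P_{\alpha+e_j}-|\alpha|P_\alpha .
\]
We call $P\in\cE_A$ a \emph{witness of order $k$ for $\rho$} if some power of $\Theta-\rho$ kills $P$ and
\[
\big((\Theta-\rho)^{k-1}P\big)_0\neq0 .
\]

\begin{thmA}[Theorem \ref{exact}]
For all $A$ in a dense Zariski open set of symmetric matrices, all $\rho\in\CC$ and all $k\ge1$,
\[
(s+\rho)^k\text{ divides }b_I(s)\iff \cE_A\text{ contains a witness of order $k$ for $\rho$}.
\]
The implication $\Leftarrow$ holds for every $A$.
\end{thmA}

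Theorem A of \cite{CZ} is the implication $\Leftarrow$ in the case where $A=0$, $k=1$, $\Theta P=\rho P$ and all $P_\alpha$ are polynomials. The next result gives a condition under which polynomials suffice. It also shows that in general both the matrix $A$ and non-polynomial solutions are needed, even for a root that occurs only at the origin.

\begin{thmB}[Theorem \ref{poly}]
$(1)$ Suppose that none of $-\rho,-\rho-1,-\rho-2,\dots$ is a root of a local polynomial $b_{I,p}$ with $p\ne0$. Then $(s+\rho)^k$ divides $b_I(s)$ if and only if $\cE_0$ contains a polynomial witness of order $k$ for $\rho$.

$(2)$ For $f=xy(x-y)z^2(x-z)^4$, the number $-1/3$ is a root of $b_f$ and of no $b_{f,p}$ with $p\neq0$. But $1/3$ has no witness in $\cE_0$, and no polynomial witness in any $\cE_A$.
\end{thmB}

Part (1) applies to every $\rho$ when $V(I)=\{0\}$. The arrangement in (2) is Veys's example of a cancelling pole of the topological zeta function \cite[Appendix]{BSY}. Davis and Yang \cite{DY} made the related observation that archimedean zeta functions can miss the root $-n/d$ of an arrangement.

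The matrix $A$ amounts to a twist by a Gaussian factor. A similar twist gives a geometric criterion. Let $\pi:Y\to X=\CC^n$ be a projective log resolution of $I$. Write $I\cO_Y=\cO_Y(-B)$ with $B=\sum_iN_iE_i$ and $N_i>0$, and let $\nu_i$ be the log discrepancy of $E_i$. For $0\ne g\in R$ put
\[
g_i=\min(\ord_{E_i}g,\,N_i),\qquad L_g=\sum_i(\nu_i+g_i)E_i .
\]
We say that $L_g$ is \emph{positive at} $y\in Y$ if $L_g-\tau B-Z$ is $\pi$-ample for some rational $\tau\ge0$ and some effective $\QQ$-divisor $Z$ not passing through $y$.

\begin{thmC}[Theorem \ref{res}]
Suppose that $L_g$ is positive at $y$, that near $y$ the function $g\circ\pi$ vanishes only along $B$, and that $g_i<N_i$ whenever $y\in E_i$. Then
\[
\prod_{i:\ y\in E_i}\Big(s+\frac{\nu_i+g_i}{N_i}\Big)\quad\text{divides}\quad b_I(s).
\]
\end{thmC}

The closest earlier result is due to Budur, Shi and Zuo \cite[Theorem 1.3]{BSZ}. They prove that $-\nu_i/N_i$ is a root of $b_f$ when $E_i$ appears on the log canonical modification. On $\CC^n$ this is the case of Theorem C in which $r=1$, $g=1$ and $y$ is a general point of $E_i$. Theorem C adds arbitrary ideals, the shifts $g_i$, and multiplicities. The use of logarithmic Akizuki--Nakano vanishing to show that a residue class is nonzero is due to \cite{BSZ}. Our use of torsion-free lattices is in the spirit of the flatness theorem of \cite{DY}.

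Now let $n\ge2$ and let the $f_j$ be forms of degree $d$. Take a projective log resolution $Y_0\to\PP^{n-1}$ of $I$ that is an isomorphism outside $V(I)$. Let $\sum_iN_iD_i$ be the divisor of $I$, let $D=\sum_iD_i$, and let $H$ be the pullback of a hyperplane. The $f_j$ define a morphism $\phi:Y_0\to\PP^{r-1}$. For a nonzero form $g$ put $D_g=\sum_i\min(\ord_{D_i}g,N_i)D_i$.

\begin{thmD}[Theorem \ref{hom}]
Let $g$ have degree $q<d$. If $K_{Y_0}+D+D_g-qH$ is big on the general fibre of $\phi$, then $b_I\big(-\frac{n+q}{d}\big)=0$.
\end{thmD}

If the Jacobian matrix of $(f_1,\dots,f_r)$ has rank $n$ somewhere, the general fibre is finite and the hypothesis is automatic. This recovers \cite[Theorem B]{CZ}, which requires $r\ge n$. Theorem D applies for every $r$. For example, it gives all $d$ roots $-(n+q)/d$ for an essential indecomposable arrangement (Corollary \ref{cases}), where \cite[Theorems 1.3 and 1.4]{DY} give those greater than $-1$. One might hope that all $d$ roots occur whenever the open fibres are of log general type. Proposition \ref{gap} shows that this is false.

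Section \ref{prelim} collects the facts we need about $\cD$-modules and vanishing theorems. Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Bernstein-Sato Polynomials}
Let $\cD_{x,t}$ be the Weyl algebra in $x_1,\dots,x_n,t_1,\dots,t_r$. The graph module is
\[
\cM=\cD_{x,t}\delta=\bigoplus_{\alpha\in\NN^r}R\,\partial_t^\alpha\delta,\qquad
t_j\delta=f_j\delta,\qquad \partial_i\delta=-\sum_j\frac{\partial f_j}{\partial x_i}\partial_{t_j}\delta .
\]
For $j\in\mathbb Z$ let $V^j=\sum_{|\beta|-|\alpha|\ge j}\cD\,\partial_t^\alpha t^\beta$ and $\cM^j=V^j\delta$. Put $s=-\sum_j\partial_{t_j}t_j$. By \cite{BMS}, $b_I(s)$ is the monic generator of the nonzero ideal of all $b(s)$ with $b(s)\delta\in\cM^1$. Localizing at $p\in\CC^n$ defines $b_{I,p}(s)$. The relations $(s+1)t_j=t_js$ and $(s-1)\partial_{t_j}=\partial_{t_j}s$ give
\begin{equation}\label{shift}
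b_I(s+j)\cM^j\subset\cM^{j+1},\qquad
s\,\partial_t^\alpha\delta=|\alpha|\partial_t^\alpha\delta-\sum_jf_j\partial_t^{\alpha+e_j}\delta .
\end{equation}
The first formula also holds locally, with $b_{I,p}$ in place of $b_I$. For $r=1$, the module $\cM$ embeds in $R[f^{-1},s]f^s$ by
\begin{equation}\label{embed}
\partial_t^j\delta\longmapsto(-1)^js(s-1)\cdots(s-j+1)f^{s-j}.
\end{equation}

\begin{theorem}[\cite{Lic}]\label{lichtin}
Every root of $b_{f,p}$ has the form $-(\nu_i+l)/N_i$ with $l\in\NN$, where $(N_i,\nu_i)$ are the numerical data of a log resolution of $f$ over a neighbourhood of $p$.
\end{theorem}

We use the following standard facts \cite[Chapters 1 and 3]{HTT}. Holonomicity over a Weyl algebra can be tested with the Bernstein filtration. It is preserved by subquotients, extensions, partial Fourier transforms and inverse images. A holonomic module is a vector bundle on a dense open set, and an $\cO$-coherent $\cD$-module is a vector bundle with an integrable connection.

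Moreover, initial ideals of a holonomic ideal for weights $(-w,w)$ are holonomic \cite[Theorem 2.2.1]{SST}. Hence $\gr\cM=\bigoplus_j\cM^j/\cM^{j+1}$ is a holonomic $\cD_{x,t}$-module.

\subsection{Vanishing Theorems}
Let $\varphi:S\to\CC^m$ be a projective morphism, with $S$ smooth of pure dimension $e$. Let $T$ be a reduced simple normal crossing divisor on $S$. Let $\cL$ be a line bundle such that $\cL(-\Delta)$ is $\varphi$-ample for some $\QQ$-divisor $\Delta$ supported on $T$ with coefficients in $[0,1)$.

\begin{theorem}[{\cite[Corollary 2.1.2]{AMPW}}]\label{nakano}
$R^b\varphi_*\big(\Omega^a_S(\log T)\otimes\cL(-T)\big)=0$ for $a+b>e$.
\end{theorem}

\begin{corollary}\label{koszul}
Let $\theta$ be a section of $\Omega^1_S(\log T)$ whose zero locus has finite image under $\varphi$. Then $\big(\Omega_S^\bullet(\log T)\otimes\cL^{-1},\theta\wedge\big)$ has no hypercohomology in degrees less than $e$.
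\end{corollary}

\begin{proof}
The complex is exact outside a finite union $\Gamma$ of fibres of $\varphi$, so we may take hypercohomology with supports in $\Gamma$. By Grothendieck duality and local duality, $H^b_\Gamma(S,\Omega^a_S(\log T)\otimes\cL^{-1})$ is dual to the sum of the completed stalks of $R^{e-b}\varphi_*(\Omega_S^{e-a}(\log T)\otimes\cL(-T))$ at the points of $\varphi(\Gamma)$. These vanish for $a+b<e$ by Theorem \ref{nakano}.
\end{proof}

\begin{lemma}\label{perturb}
Let $(C,d_0)$ be a complex of vector spaces with $H^i(C)=0$ for $i<e$. Let $u$ be a finite set of variables, and give $C[[u]]$ a differential of the form $\dd=d_0+\sum_{\gamma\ne0}u^\gamma d_\gamma$. Then $H^i(C[[u]])=0$ for $i<e$, and $H^e(C[[u]])$ is torsion-free over $\CC[[u]]$.
\end{lemma}

\begin{proof}
Split $C=H(C)\oplus C'\oplus C''$ so that $d_0$ maps $C'$ isomorphically onto $C''$. The component $C'[[u]]\to C''[[u]]$ of $\dd$ is still bijective. So $C'[[u]]\oplus\dd C'[[u]]$ is an acyclic subcomplex, and the quotient is $H(C)[[u]]$ as a graded module. This quotient is torsion-free and vanishes in degrees less than $e$.
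\end{proof}

\section{Criteria for roots and their multiplicities}\label{proofs}

\subsection{The exact criterion}
Let $\cO_A$ be the space of entire functions on $\CC^n$, with $x_i\in\cD$ acting as $\partial_i$ and $\partial_i\in\cD$ acting as $-(x_i+\sum_la_{il}\partial_l)$. This is a $\cD$-module because $A$ is symmetric. The first lemma recasts the computation made with the Fischer pairing in \cite{CZ}.

\begin{lemma}\label{dictionary}
The rule $P_\alpha=\Lambda(\partial_t^\alpha\delta)$ identifies $\cE_A$ with the space of $\cD$-linear maps $\Lambda:\cM/\cM^1\to\cO_A$. The operator $\Theta$ corresponds to $\Lambda\mapsto-\Lambda\circ s$.
\end{lemma}

\begin{proof}
Any family $P$ defines an $R$-linear map $\Lambda:\cM\to\cO_A$ by $\Lambda(h\partial_t^\alpha\delta)=h(\partial)P_\alpha$. This map commutes with $\partial_i$ if and only if it does so on the basis $\partial_t^\alpha\delta$, which is \eqref{E1}. The $\cD$-module $\cM^1$ is generated by the elements $f^\beta\partial_t^\alpha\delta$ with $|\beta|=|\alpha|+1$, so \eqref{E2} says that $\Lambda(\cM^1)=0$. The last assertion follows from \eqref{shift}.
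\end{proof}

The next lemma is a form of Noether normalization.

\begin{lemma}\label{entire}
Let $\cN$ be a holonomic $\cD$-module. For general $A$, every nonzero element of $\cN$ has nonzero image under some $\cD$-linear map $\cN\to\cO_A$.
\end{lemma}

\begin{proof}
Choose a good filtration of $\cN$ for the Bernstein filtration. The support $\Sigma\subset\CC^{2n}$ of the graded module is a cone of dimension at most $n$. The Lagrangian subspaces containing a given line form a subvariety of codimension $n$ in the Lagrangian Grassmannian, while $\dim\PP\Sigma\le n-1$. So for general $A$ the Lagrangian subspace $\{\xi+Ax=0\}$ meets $\Sigma$ at most in the origin. Then the graded module is finite over $\CC[\xi+Ax]$, and $\cN$ is finite over $\CC[w_1,\dots,w_n]$, where
\[
w_i=-\partial_i-\sum_la_{il}x_l .
\]
The $w_i$ commute and $[x_i,w_j]=\delta_{ij}$. Thus $\cD$ is the Weyl algebra of the affine space with coordinates $w$, and $\cN$ is a vector bundle with an integrable connection on the whole of this space. On $\cO_A$ the element $w_i$ acts as multiplication by the $i$-th coordinate, so $\cO_A$ is the usual module of entire functions of $w$. Since $\CC^n$ is simply connected, $\cN$ has a global holomorphic flat frame. The coordinates in this frame are $\cD$-linear maps $\cN\to\cO_A$ with no common kernel.
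\end{proof}

For $r>1$, cyclic $\cD$-submodules of $\cM/\cM^1$ need not be holonomic. We get around this as follows.

\begin{lemma}\label{quotient}
Let $\cS$ be a holonomic $\cD_{x,t}$-module and $0\neq m\in\cS$. Then $m$ has nonzero image under a $\cD$-linear map from $\cS$ to some holonomic $\cD$-module.
\end{lemma}

\begin{proof}
Let $K$ be a field of characteristic zero. A nonzero element of a module over $K\langle z,\partial_z\rangle$ cannot be torsion over both $K[z]$ and $K[\partial_z]$. Otherwise it would generate a nonzero finite-dimensional module, on which $[\partial_z,z]=1$ would have trace zero.

Write $(z_1,\dots,z_{n+r})=(x,t)$. We choose $w_i\in\{z_i,\partial_{z_i}\}$ successively so that $m$ is not torsion over $\CC[w_1,\dots,w_i]$. At each step this is possible by the preceding remark, applied to the localization of $\cS$ over $K=\CC(w_1,\dots,w_{i-1})$.

After a partial Fourier transform, $\cS$ is a holonomic module on the affine space with coordinates $w$. It is a vector bundle on a dense open set, where $m$ is a nonzero section. Hence $m\notin\sum_i(w_i-c_i)\cS$ for some $c\in\CC^{n+r}$. So $m$ survives in $\cS/\sum_{i>n}(w_i-c_i)\cS$. This is an inverse image of $\cS$, and therefore a holonomic $\cD$-module.
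\end{proof}

\begin{theorem}\label{exact}
If some $\cE_A$ contains a witness of order $k$ for $\rho$, then $(s+\rho)^k\mid b_I(s)$. Conversely, for general $A$, the space $\cE_A$ contains such a witness whenever $(s+\rho)^k\mid b_I(s)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ correspond to a witness. The polynomials $b$ with $\Lambda(\CC[s]b(s)\delta)=0$ form an ideal. It contains $b_I$ and a power of $s+\rho$, hence their greatest common divisor. It does not contain $(s+\rho)^{k-1}$. So $(s+\rho)^k\mid b_I$.

For the converse there are only finitely many pairs $(\rho,k)$ to consider, so we fix one. By \eqref{shift}, $s$ acts locally finitely on $\cM/\cM^{j+1}$. Let $\cS_j\subset\cM/\cM^{j+1}$ be its generalized eigenspace for the eigenvalue $-\rho-j$. Then $t_i$ maps $\cS_j$ to $\cS_{j+1}$, and $\partial_{t_i}$ maps $\cS_j$ to $\cS_{j-1}$. So $\cS=\bigoplus_{j\in\mathbb Z}\cS_j$ is a $\cD_{x,t}$-module. It is the union of the submodules
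\[
\cS^{(l)}=\bigoplus_j\cS_j\cap(\cM^{j-l}/\cM^{j+1}),\qquad l\ge-1,
\]
and $\cS^{(-1)}=0$. The quotient $\cS^{(l)}/\cS^{(l-1)}$ embeds in $\gr\cM$, and its $j$-th summand is killed by $b_I(s+j-l)$. It is therefore holonomic, and it vanishes unless $b_I(-\rho-l)=0$. It follows that $\cS$ is holonomic and that a fixed power of $s+\rho$ kills $\cS_0$.

Let $\mathrm{pr}:\cM/\cM^1\to\cS_0$ be the projection along the other generalized eigenspaces. It is $\cD[s]$-linear. The class of $\delta$ generates a copy of $\CC[s]/(b_I)$, so
\[
m=\mathrm{pr}\big((s+\rho)^{k-1}\delta\big)\ne0 .
\]
By Lemmas \ref{quotient} and \ref{entire}, for general $A$ there is a $\cD$-linear map $\lambda:\cS\to\cO_A$ with $\lambda(m)\neq0$. Under Lemma \ref{dictionary}, $\lambda\circ\mathrm{pr}$ is the required witness.
\end{proof}

\subsection{Polynomial solutions}
The operator $\exp(\frac12\sum a_{il}\partial_i\partial_l)$ acts bijectively on polynomials. It commutes with each $\partial_i$ and conjugates $x_i$ to $x_i+\sum_la_{il}\partial_l$. Hence the existence of a \emph{polynomial} witness does not depend on $A$.

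\begin{lemma}\label{obstruction}
Let $f$ be a form of degree $d$ and let $\rho=(n+q)/d$ with $q\in\NN$. Suppose that $hf^{-\rho}\in\sum_i\partial_i(R[f^{-1}]f^{-\rho})$ for every form $h$ of degree $q$. Then, for $I=(f)$, the space $\cE_0$ contains no witness for $\rho$.
\end{lemma}

\begin{proof}
It suffices to show that $P_0=0$ whenever $P\in\cE_0$ and $(\Theta-\rho)^NP=0$. Let $\Lambda$ correspond to $P$, and put $\lambda(m)=\Lambda(m)(0)$. Since $A=0$, the functional $\lambda$ kills each $\partial_i\cM$. It also kills $(s+\rho)^N\cM$. By \eqref{embed}, $s+\rho$ acts bijectively on $R[f^{-1},s]f^s/\cM$. So $\lambda$ extends to $R[f^{-1},s]f^s$ with the same two properties.

If $h\in R[f^{-1}]$ is homogeneous of degree $e$, then $\sum_i\partial_i(x_ihf^s)=(n+e+ds)hf^s$. Thus $\lambda$ kills $\CC[s]hf^s$ if $e\ne q$, and it kills $(s+\rho)\CC[s]hf^s$ if $e=q$. In particular it factors through $R[f^{-1}]f^{-\rho}$. The hypothesis now gives $(h(\partial)P_0)(0)=\lambda(hf^s)=0$ for all $h\in R$. So $P_0=0$.
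\end{proof}

\begin{theorem}\label{poly}
Both assertions of Theorem B hold.
\end{theorem}

\begin{proof}
(1) By Theorem \ref{exact} and the observation above, it is enough to show that every witness is polynomial. The corresponding map $\Lambda$ factors through $\cS_0$. For $p\neq0$, the graded pieces of the localization of $\cS_0$ at $p$ are killed by the polynomials $b_{I,p}(s-l)$ with $l\ge0$. These are prime to $s+\rho$, so the localization is zero. Hence every element of $\cS_0$ is killed by a power of $(x_1,\dots,x_n)$. This means that each $P_\alpha$ is killed by all derivatives of sufficiently high order.

(2) The arrangement is essential and indecomposable of degree $9$, so $b_f(-1/3)=0$ by \cite[Theorem 1.3]{DY} or by Corollary \ref{cases} below. Away from the origin, blowing up the two triple lines gives a log resolution with
\[
(N_i,\nu_i)\in\{(1,1),(2,1),(4,1),(3,2),(7,2)\}.
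\]
By Theorem \ref{lichtin}, $-1/3$ is not a root there. Finally,
\[
\partial_z\Big(\frac{z(x-z)}{x}f^{-1/3}\Big)=\frac13f^{-1/3}.
\]
By Lemma \ref{obstruction} there is no witness in $\cE_0$, and hence no polynomial witness in any $\cE_A$.
\end{proof}

\begin{remark}
For $r=1$ and $\rho>0$ we have $\cM/(s+\rho)\cM=R[f^{-1}]f^{-\rho}$. So a witness with $\Theta P=\rho P$ forces $\cD f^{-\rho}\ne\cD f^{1-\rho}$. Saito \cite{Sai} showed that a root $-\rho$ need not have this property. This is why we allow Jordan chains even when $k=1$.
\end{remark}

\subsection{A criterion on a log resolution}

\begin{theorem}\label{res}
Under the hypotheses of Theorem C, let $E_1,\dots,E_k$ be distinct components of $B$ through $y$ with $\nu_i+g_i=\rho N_i$. Then $(s+\rho)^k\mid b_I(s)$.
\end{theorem}

Applying this to each value of $\rho$ gives Theorem C.

\begin{proof}
\emph{Step 1: choice of a model.} The hypotheses are open in $y$. Moving $y$ inside $E_1\cap\dots\cap E_k$, we may assume that no other component of $B+K_{Y/X}$ contains it.

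Let $\mu:Y'\to Y$ be a log resolution of $B+K_{Y/X}+Z$, obtained by smooth blow-ups away from $y$. Let $L'_g$ be the divisor attached to $g$ on $Y'$. For a prime divisor $E'\subset Y'$ put $a_i=\ord_{E'}E_i$. Its log discrepancy over $X$ is at least $\sum a_i\nu_i$, and $\min(\ord_{E'}g,\ord_{E'}I)\ge\sum a_ig_i$. So $L'_g\ge\mu^*L_g$, with equality near $y$. There is a small effective $\mu$-exceptional $\QQ$-divisor $F$ such that $\mu^*(L_g-\tau B-Z)-F$ is ample over $X$. We replace $Y$ by $Y'$ and $Z$ by $\mu^*Z+F+L'_g-\mu^*L_g$. Then
\[
T=(B+K_{Y/X}+Z)_{\rm red}
\]
has simple normal crossings.

We may assume that $f_1$ generates $I\cO_Y$ at $y$. Replace $Y$ by the open set where $f_1$ generates $I\cO_Y$. Then $B=\operatorname{div}f_1$, the map
\[
\varphi=(\pi,f_2/f_1,\dots,f_r/f_1):Y\to\CC^{n+r-1}
\]
is projective, and $L_g-Z$ is $\varphi$-ample.

Let $W$ be a general quadratic form on $\CC^{n+r-1}$ centred at $\varphi(y)$, viewed also as a function on $Y$. We claim that the zero locus of $dW$, as a section of $\Omega^1_Y(\log T)$, has finite image under $\varphi$. This locus consists of the critical points of $W$ on the open strata of $(Y,T)$. Cut the strata into finitely many smooth pieces, each mapping submersively onto a smooth locally closed subvariety $\Sigma$. A zero in such a piece maps to a critical point of $W|_\Sigma$. At each point $p\neq\varphi(y)$, the map $W\mapsto dW(p)$ is onto the cotangent space. By a dimension count, a general $W$ has finitely many critical points on each $\Sigma$. This proves the claim.

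\emph{Step 2: twisted de Rham complexes.} Fix a finite affine cover of $Y$ and put $\epsilon=s+\rho$. For a divisor $G$ supported on $T$, let $K(G)$ consist of the formal power series in $\epsilon,\hbar$ with coefficients in the total \v Cech complex of $\Omega_Y^\bullet(\log T)(-G)$. Its differential $\dd$ combines the \v Cech differential with
\[
dW\wedge{}+\hbar\,(d+s\,d\log f_1\wedge{}).
\]
We suppress the usual signs.

Let $E=\{z=0\}$ be a component of $T$, with coefficient $c$ in $G$ and $N$ in $B$. Contraction with $z\partial_z$ gives a well-defined operator $\iota_E$ on $K(G)/K(G+E)$. As in \cite{EV}, Cartan's formula gives
\begin{equation}\label{cartan}
\dd\iota_E+\iota_E\dd=\hbar(c+Ns)\qquad\text{on }K(G)/K(G+E).
\end{equation}

Put
\[
G_j=L_g-\lfloor Z\rfloor+E_1+\dots+E_j\quad(0\le j\le k),\qquad S_j=E_{j+1}\cap\dots\cap E_k\quad(0\le j<k).
\]
Let $T_j$ be the divisor cut on $S_j$ by the components of $T$ other than $E_{j+1},\dots,E_k$. For $l\le j$, the connection $d-\rho\,d\log f_1$ on $\cO_Y(-G_l)$ has residue zero along $E_{j+1},\dots,E_k$, so it restricts to $S_j$. Let $K_j(G_l)$ be the complex over $\CC[[\hbar]]$ built as above from $\Omega^\bullet_{S_j}(\log T_j)\otimes\cO_Y(-G_l)$, with $s=-\rho$. Setting $\epsilon=0$ and taking the iterated Poincar\'e residue gives a chain map
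\[
\Res_j:K(G_l)\longrightarrow K_j(G_l)
\]
of degree $j-k$.

For small $\eta>0$, the divisor $G_l-\{Z\}-(1-\eta)(E_1+\dots+E_l)$ is $\varphi$-ample. Here $\{Z\}$ is the fractional part of $Z$, and none of $E_1,\dots,E_k$ is a component of $Z$. Corollary \ref{koszul}, applied on $Y$ and on $S_j$, and Lemma \ref{perturb} now give the following.

\smallskip
$(*)$ \emph{The complexes $K(G_l)$ and $K_j(G_l)$ have no cohomology in degrees less than $n$ and $\dim S_j$ respectively. In those degrees their cohomology is torsion-free over $\CC[[\epsilon,\hbar]]$ and $\CC[[\hbar]]$ respectively.}
\smallskip

\emph{Step 3: a nonzero residue.} The form $\omega=\pi^*(g\,dx_1\wedge\dots\wedge dx_n)$ is a section of $\Omega^n_Y(\log T)(-G_0)$ and generates this sheaf at $y$. For $0\le j<k$ we construct a cocycle $v_j\in K^n(G_j)$ with two properties: it is cohomologous to $(\hbar\epsilon)^j\omega$ in $K(G_0)$, and the class of $\Res_jv_j$ in $K_j(G_j)$ is nonzero.

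Take $v_0=\omega$. Since $dW$ vanishes at $y$, setting $\hbar=0$ and evaluating top-degree forms at $y$ defines a functional on $H^{n-k}(K_0(G_0))$. It is nonzero on $\Res_0\omega$.

Suppose that $v_{j-1}$ is given. Choose a lift $u\in K^{n-1}(G_{j-1})$ of $\iota_{E_j}v_{j-1}\in K(G_{j-1})/K(G_j)$, and put
\[
v_j=\hbar\epsilon\,v_{j-1}-N_j^{-1}\dd u .
\]
By \eqref{cartan}, this cocycle lies in $K(G_j)$. Let $\overline K=K_j(G_{j-1})/K_j(G_j)$ and $e=\dim S_{j-1}$. The residue sequence of the divisor $S_{j-1}\subset S_j$ is
\[
0\to K_{j-1}(G_{j-1})\to\overline K\to K_{j-1}(G_{j-1})[-1]\to0 .
\]
The image of $\Res_ju$ in $\overline K$ is, up to sign, that of $\Res_{j-1}v_{j-1}$ under the first map. Also $N_j\Res_jv_j=\pm\dd\Res_ju$. So the class of $N_j\Res_jv_j$ is, up to sign, the image of the class of $\Res_{j-1}v_{j-1}$ under
\[
H^e(K_{j-1}(G_{j-1}))\to H^e(\overline K)\to H^{e+1}(K_j(G_j)),
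\]
where the second arrow is the connecting map. By $(*)$ we have $H^{e-2}(K_{j-1}(G_{j-1}))=0$ and $H^e(K_j(G_{j-1}))=0$. Hence both arrows are injective, which completes the construction.

\emph{Step 4: the functional equation.} Suppose that $(s+\rho)^k\nmid b_I$. Then
\begin{equation}\label{fe}
b(s)\epsilon^{k-1}g\,\delta=Q\delta
\end{equation}
for some $Q\in V^1$ and some polynomial $b$ with $b(-\rho)\ne0$. Consider the symbol
\[
\Psi=t_1^s\exp\big(W(x,t_2/t_1,\dots,t_r/t_1)/\hbar\big).
\]
For $\Phi\in\CC[x,t,t_1^{-1},s,\hbar^{-1}]\Psi$, define $\langle h\partial_t^\alpha\delta,\Phi\rangle=h\cdot((-\partial_t)^\alpha\Phi)|_{t_j=f_j}$. For every $Q'\in\cD_{x,t}$ with formal adjoint $Q'^*$, the difference $\langle Q'm,\Phi\rangle-\langle m,Q'^*\Phi\rangle$ is a sum of $x$-derivatives of elements of $R[f_1^{-1},s,\hbar^{-1}]f_1^se^{W/\hbar}$. Indeed, the difference is zero for $Q'=x_i,t_j,\partial_{t_j}$, and it is $\partial_i\langle m,\Phi\rangle$ for $Q'=\partial_i$.

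The adjoint of $-\sum\partial_{t_j}t_j$ is $\sum t_j\partial_{t_j}$, which multiplies $\Psi$ by $s$. Since $Q^*\in V^1$, we have
\[
Q^*\Psi\in t_1\,\CC[x,t_1,t_2/t_1,\dots,t_r/t_1,s,\hbar^{-1}]\Psi .
\]
Pair \eqref{fe} with $\Psi$ and clear the powers of $\hbar$. For some $M$ we obtain
\[
\hbar^Mb(s)\epsilon^{k-1}\omega-\omega'=\dd\gamma,\qquad \omega'\in f_1\cO(Y)[s,\hbar]\,\pi^*(dx_1\wedge\dots\wedge dx_n).
\]
Here $\gamma$ is an $(n-1)$-form with poles only along $T$, depending polynomially on $s$ and $\hbar$. We have $g_i\le N_i$ for all $i$ and $g_i<N_i$ for $i\le k$, so $\omega'\in K(G_k)$. Hence
\[
w=\hbar^Mb(s)v_{k-1}-\hbar^{k-1}\omega'
\]
is a cocycle in $K(G_{k-1})$ that becomes exact in $K(G_0-lT)$ for large $l$.

Pass from $G_{k-1}$ to $G_0-lT$ by lowering one coefficient by one at a time. By \eqref{cartan}, the kernel on $H^n$ at each step is killed by an element $\hbar(c+Ns)$. This element is nonzero, because $N=0$ implies $c<0$. So the class of $w$ in $H^n(K(G_{k-1}))$ is torsion, and it is zero by $(*)$.

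Now apply $\Res_{k-1}$, which kills $K(G_k)$. We get $\hbar^Mb(-\rho)[\Res_{k-1}v_{k-1}]=0$. This contradicts Step 3 and $(*)$.
\end{proof}

\subsection{Homogeneous ideals}
We use the notation introduced before Theorem D.

\begin{theorem}\label{hom}
If $\deg g=q<d$ and $L=K_{Y_0}+D+D_g-qH$ is big on the general fibre of $\phi$, then $b_I(-(n+q)/d)=0$.
\end{theorem}

\begin{proof}
Let $p:Y\to Y_0$ be the total space of $\cO(-H)$, with zero section $E_0\sim-p^*H$. The natural map $Y\to\CC^n$ is a projective log resolution of $I$. Along $E_0$ we have $N_0=d$, $\nu_0=n$ and $g_0=q$. Since $K_{Y_0}+D\sim-nH+\sum\nu_iD_i$, we find
\[
L_g=(n+q)E_0+p^*\Big(\sum\nu_iD_i+D_g\Big)\sim p^*L,\qquad -B\sim p^*\phi^*\cO(1).
\]
For large $\tau$ the divisor $L+\tau\phi^*\cO(1)$ is big, hence the sum of an ample and an effective $\QQ$-divisor. As $p$ is affine, ample divisors pull back to ample divisors. So Theorem \ref{res} applies at a general point of $E_0$.
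\end{proof}

\begin{corollary}\label{cases}
Let $0\le q<d$. Then $b_I(-(n+q)/d)=0$ in each of the following cases.

$(1)$ The general fibre of $\PP^{n-1}\setminus V(I)\to\PP^{r-1}$ is of log general type, and either $q=0$ or the $f_j$ have a common factor of degree $q$.

$(2)$ The components of the general fibre of $\phi$ are curves of genus $\gamma$ and degree $e$ that meet $D$ in $m$ points, and $qe<2\gamma-2+m$.

$(3)$ $I=(f)$, where $f$ defines a central, essential and indecomposable arrangement with arbitrary multiplicities.
\end{corollary}

\begin{proof}
In (1), take $g=1$ or the common factor. Then $D_g\sim qH$. In (2), $L$ has positive degree on the curves for any $g$.

For (3), $f$ has factors of every degree, so by (1) it suffices to recall why the complement is of log general type. Call a set of $n$ independent hyperplanes a basis, and let $\beta_j$ be the proportion of bases containing the hyperplane $H_j$. Then $\sum_j\beta_j=n$. For each proper nonzero flat $F$ we have $\sum_{H_j\supset F}\beta_j\le\operatorname{codim}F$. Equality would force the hyperplanes not containing $F$ to have rank $\dim F$, which would decompose the arrangement. On the model $Y_0$ obtained by blowing up the flats,
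\[
K_{Y_0}+D\sim_\QQ\sum_F\Big(\operatorname{codim}F-\sum_{H_j\supset F}\beta_j\Big)D_F .
\]
All coefficients are positive and $D$ supports the pullback of a hyperplane. So this divisor is big.
\end{proof}

The restriction on $q$ in (1) cannot be removed.

\begin{proposition}\label{gap}
Let $m$ be a large integer. Put $d=2m+3$, $\rho=4/d$, $c=\frac3{16}(4-3\rho)(3-\rho)$ and
\[
Q=xz-y^2,\qquad u=x,\qquad v=y+\frac{cx^3}{Q},\qquad w=z+\frac{2cx^2y}{Q}+\frac{c^2x^5}{Q^2}.
\]
Then $f=Q^m(u^3+8v^3+w^3-6uvw)$ is a form of degree $d$ in $x,y,z$, and $\PP^2\setminus V(f)$ is of log general type. The numbers $-3/d$ and $-5/d$ are roots of $b_f$, but $-4/d$ is not.
\end{proposition}

\begin{proof}
The substitution $(x,y,z)\mapsto(u,v,w)$ is one of the classical automorphisms of $\{Q\neq0\}$. It preserves $Q$ and the volume form, and its inverse is obtained by replacing $c$ with $-c$. For $m\ge7$, $f$ is a polynomial divisible by $Q$. We have $f=Q^m\ell_0\ell_1\ell_2$, where $\ell_j=\zeta^ju+2v+\zeta^{-j}w$ and $\zeta=e^{2\pi i/3}$.

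In the $[u:v:w]$-plane the $\ell_j$ are three tangent lines to the conic. The resulting quintic has only nodes and tacnodes, so its log canonical threshold is $3/4>3/5$. Hence its complement is of log general type. Corollary \ref{cases}(1) gives the roots $-3/d$ and $-5/d$.

We next check the hypothesis of Theorem B(1). In the $[u:v:w]$-plane, blow up each tacnode twice. Also resolve the map to the $[x:y:z]$-plane. Its only base point is $[0:0:1]$, which lies on the conic and on no $\ell_j$. The resulting surface is a log resolution of the curve $f=0$. Consider the rational function
\[
f^2/Q^d=(\ell_0\ell_1\ell_2)^2/Q^3 .
\]
It has order $2$ along the lines, order $-3$ along the conic, orders $-1$ and $-2$ over each tacnode, and negative orders over $[0:0:1]$. These orders do not depend on $m$, because the substitutions for different $c\ne0$ are conjugate under diagonal matrices preserving $Q$. Along a boundary component of multiplicity $N_i$, the order is congruent to $2N_i$ modulo $d$. As $d$ is large and odd, $\rho N_i\notin\mathbb Z$ for all $i$. By Theorem \ref{lichtin}, no $b_{f,p}$ with $p\neq0$ has a root in $-\rho+\mathbb Z$.

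Let $\lambda$ be any linear functional on $R[f^{-1}]f^{-\rho}$ that kills all derivatives. By Theorem B(1) and Lemma \ref{obstruction}, it remains to show that $\lambda$ kills $xf^{-\rho}$, $yf^{-\rho}$ and $zf^{-\rho}$. For $b\in\NN^3$ with $|b|$ odd, put
\[
\mu(b)=\lambda\big(\ell^bQ^{(1-|b|)/2}f^{-\rho}\big).
\]
We have $12Q=\sum_i\ell_i^2-2\sum_{i<j}\ell_i\ell_j$. So the divergence-free vector field $\ell_1\partial_{\ell_1}-\ell_0\partial_{\ell_0}+(\ell_1-\ell_0)\partial_{\ell_2}$ kills $Q$. Apply it to $\ell^{b+e_2}Q^{-|b|/2}f^{-\rho}$ with $|b|$ even. Writing $a_i=b_i+1-\rho$, we get
\[
(a_1-a_0)\mu(b+e_2)+a_2\big(\mu(b+e_1)-\mu(b+e_0)\big)=0,
\]
and likewise after permuting the indices. None of the numbers $a_i$ and $a_j+a_k-a_i$ is an integer. Hence these equations have rank two, and the vector $(\mu(b+e_i))_i$ is a multiple of
\[
\big(a_i(a_j+a_k-a_i)\big)_i,\qquad\{i,j,k\}=\{0,1,2\},
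\]
whose entries are nonzero.

Thus in each degree $\mu$ is determined by any one of its values. Every transposition of the indices preserves the equations and fixes some exponent, so $\mu$ is symmetric. A cyclic permutation of the $\ell_j$ multiplies $u,v,w$ by $\zeta,1,\zeta^{-1}$. Since
\[
x=u,\qquad z=w-2cu^2v/Q+c^2u^5/Q^2,
\]
it follows that $\lambda(xf^{-\rho})=\lambda(zf^{-\rho})=0$.

Finally put $a=1-\rho$. Taking $b=(2,0,0)$ and $b=(1,1,0)$, we find a constant $\kappa$ with
\[
\mu(3,0,0)=\kappa(a-2)(a+1),\qquad\mu(2,1,0)=\kappa a(a+1),\qquad\mu(1,1,1)=\kappa a(a+2).
\]
From $3u=\sum\zeta^{-j}\ell_j$ and $6v=\sum\ell_j$ we obtain
\begin{align*}
27\,\lambda(u^3Q^{-1}f^{-\rho})&=3\mu(3,0,0)-9\mu(2,1,0)+6\mu(1,1,1)=-6\kappa,\\
72\,\lambda(vf^{-\rho})&=3\mu(3,0,0)-6\mu(2,1,0)-6\mu(1,1,1)=-3\kappa(3a+1)(a+2).
\end{align*}
As $y=v-cu^3/Q$ and $c=\frac3{16}(3a+1)(a+2)$, we conclude that $\lambda(yf^{-\rho})=0$.
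\end{proof}

\end{document}
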